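\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\title{A short proof of the equivalence between PBW-deformations and
graded deformations of $N$-homogeneous algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textup{\textbf{Proof}}}

\newcommand\cl[1]{\langle#1\rangle}
\newcommand\NN{\mathbb{N}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\sq}{sq}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $N$-homogeneous algebra whose group $\Tor_3^A(k,k)$ is
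concentrated in degree $N+1$. We give a short proof of the theorem of
Herscovich, Solotar and Su\'arez-\'Alvarez identifying the weak
PBW-deformations of $A$ with its graded deformations, including their
recursive formula for the deformed product and the PBW theorem of Berger and
Ginzburg. The main step compares a left and a right lifting of an element of
the ideal of relations, by means of Govorov's formula for $\Tor_3$.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification:} 16S80, 16S37, 16E40.

\noindent\textbf{Keywords:} PBW theorem, graded deformations, Koszul algebras,
central extensions.

\section*{Introduction}

An algebra $A=T(V)/\cl{R}$, with $R\subseteq V^{\otimes N}$, can be deformed by
adding terms of lower degree to its relations or, following M.~Gerstenhaber
\cite{Ge}, by adding to its product terms that depend on a parameter $t$.
E.~Herscovich, A.~Solotar and M.~Su\'arez-\'Alvarez \cite{HSS} proved, by
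explicit constructions in both directions, that the two procedures are
equivalent when $\Tor_3^A(k,k)$ is concentrated in degree $N+1$. Their result
contains the PBW theorem of R.~Berger and V.~Ginzburg \cite{BG}. The purpose of
this article is to give a short proof of the whole result, that is, of Theorems
3.1, 3.3 and 3.5 of \cite{HSS} together with the constructions to which they
refer. We do not need the hypothesis of characteristic zero made there.

Let us describe the argument. Homogenizing the deformed relations gives a
graded algebra $D=T(V)[t]/J$ with $D/tD=A$. Everything follows once $t$ is known
not to be a zero divisor in $D$, which amounts to the injectivity of the
natural map $\partial:M=J/tJ\to I=\cl{R}$. In degrees up to $N+1$ this is the
weak PBW condition. In higher degrees $M=VM+MV$, and by induction $\partial$ is
injective on each summand. So it is enough that the elements of $VI\cap IV$
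should lift to $VM\cap MV$. Those of $VIV+I^2$ visibly do, and
\[
  (VI\cap IV)/(VIV+I^2)\simeq\Tor_3^A(k,k).
\]
The graded deformation is then $D$ itself. Each section of $D\to A$ expresses
its product by means of cochains on $A$, and the recursion of \cite{HSS} turns
out to be a rule for choosing the section.

The PBW theorem has several earlier proofs. Those of A.~Braverman and
D.~Gaitsgory \cite{BrG}, for $N=2$, of G.~Fl{\o}ystad and J.~E.~Vatne \cite{FV}
(see the comments in the introduction of \cite{HSS}) and of \cite{HSS} build a
deformation order by order, showing that obstructions in Hochschild cohomology
vanish. T.~Cassidy and B.~Shelton \cite{CS} reduce the theorem to the regularity
of $t$ in $D$, which they prove by lifting a minimal resolution from $A$ to $D$;
their method is extended in \cite{ASS}. The most elementary proof we know, and
the closest to ours, is that of \cite[Thm.~3.4]{BG}, which follows A.~Polishchuk
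and L.~Positselski \cite[Ch.~5]{PP}. It expands an element of the ideal
according to the $n-N+1$ places that a relation can occupy in degree $n$, and
eliminates the last place using a one-sided description of $\Tor_3$ and a
commutation identity for substitutions at disjoint places. The two-sided
description removes the need for that expansion and for the substitution
operators.

We take the algebra $D$ from \cite{CS}, and the induction on the degree, with
its use of flatness, from \cite{PP,BG}. The formula for $\Tor_3$ is due to
V.~E.~Govorov \cite{Go}, and the resolution which proves it goes back to
\cite{ENN}; see also \cite{BK}. Changing a product by means of a homotopy is a
standard device, used in \cite[Lemma~2.12]{HSS}. What we believe to be new is
the proof of Proposition~\ref{prop:regular}, and the derivation of the recursion
from an algebra that is already known to be associative. The latter dispenses
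with the formulas for comparison morphisms and homotopies on which \cite{HSS}
is based.

Section~\ref{sec:gen} fixes the notation and proves the formula for $\Tor_3$.
In Section~\ref{sec:def} we show that $t$ is regular and pass from each kind of
deformation to the other. Section~\ref{sec:main} contains the main theorems and
two examples.

\section{Generalities}\label{sec:gen}

Throughout, $k$ is a semisimple algebra over a field $F$ such that
$k\otimes_Fk^{op}$ is also semisimple. All bimodules and algebras are symmetric
over $F$, and $\otimes$ stands for $\otimes_k$. Thus one-sided $k$-modules are
flat and surjections of $k$-bimodules split. Gradings are by $\NN_0$, and $t$ is
always central of degree $1$. We call $t$ \emph{regular} on a module if
multiplication by $t$ is injective.

Let $V$ be a $k$-bimodule and $T=\bigoplus_nT_n$ its tensor algebra, and put
$T_+=\bigoplus_{n>0}T_n$ and $F^n=\bigoplus_{i\le n}T_i$. We fix $N\ge2$ and a
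subbimodule $R\subseteq T_N$, and write $I=\cl{R}$ and $A=T/I$. We identify
$A_n$ with $T_n$ for $n<N$.

\begin{fact}\label{fac:nak}
Let $f:B\to B'$ be a morphism of graded $k[t]$-modules which is bijective modulo
$t$. If $t$ is regular on $B'$, then $f$ is bijective.
\end{fact}
\begin{proof}
Use induction on the degree. Surjectivity follows from
$B'_n=f(B_n)+tB'_{n-1}$. If $x\in B_n$ and $f(x)=0$, then $x=ty$ with
$tf(y)=0$; hence $f(y)=0$ and $y=0$.
\end{proof}

\begin{lemma}[Govorov]\label{lem:tor}
There is a graded isomorphism
\[
  \Tor_3^A(k,k)\simeq(VI\cap IV)/(VIV+I^2).
\]
\end{lemma}
\begin{proof}
For a left $T$-module $E$, the map
\[
  T\otimes V\otimes E\to T\otimes E,\qquad
  x\otimes v\otimes e\mapsto xv\otimes e-x\otimes ve,
\]
has cokernel $T\otimes_TE=E$. It is injective, since it preserves the top
component of an element of $\bigoplus_{m>0}T_m\otimes E$. Its source and target
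are flat over $T$, so $E$ has flat dimension at most $1$. Consequently every
left ideal $L$ of $T$ is flat, and $L/IL=A\otimes_TL$ is flat over $A$.

Define a descending chain of ideals by $L_0=T$, $L_1=T_+$ and $L_{i+2}=IL_i$.
The inclusions induce an exact sequence
\[
  \cdots\to L_2/L_4\to L_1/L_3\to L_0/L_2\to k\to0,
\]
which is therefore a flat resolution of $k$ over $A$. Applying $k\otimes_A-$
gives the complex with terms $L_i/VL_i$, whose third homology is
$(L_3\cap VL_2)/(VL_3+L_4)$. Here $L_2=I$, $L_3=IV$ and $L_4=I^2$.
\end{proof}

The remaining notation serves to state the constructions of \cite{HSS}, and
plays no part in the proof of the PBW theorem. Let
$C_n=A\otimes A_+^{\otimes n}\otimes A$ be the reduced bar resolution, with
differential $b_n$. A \emph{cochain} is a $k$-bimodule map
$\psi:A_+^{\otimes n}\to A$. We identify it with its $A$-bilinear extension to
$C_n$, set $d\psi=\psi b_{n+1}$, and let it vanish when one of its arguments lies
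in $k$. In particular, $d\alpha(a,b)=a\alpha(b)-\alpha(ab)+\alpha(a)b$ if $n=1$.
A $2$-cochain $\psi$ is \emph{normalized} if $\psi(a,b)=0$ whenever
$\deg a+\deg b<N$. For $r\in R$, we define $\psi(r)$ through the inclusion
$R\subseteq A_{N-1}\otimes A_1$.

Put $K=A\otimes R\otimes A$, and let $\sigma:K\to C_2$ be the $A$-bimodule map
obtained by restricting to $R$ the rule
\[
  v_1\cdots v_N\mapsto\sum_{i=1}^{N-1}
  1\otimes v_1\cdots v_i\otimes v_{i+1}\otimes v_{i+2}\cdots v_N .
\]
We fix \emph{any} degree preserving $A$-bimodule maps $\tau:C_2\to K$,
$s_1:C_1\to C_2$ and $s_2:C_2\to C_3$ such that
\begin{equation}\label{eq:homotopy}
  \tau\sigma=1,\qquad 1-\sigma\tau=b_3s_2+s_1b_2 .
\end{equation}
The maps $\bar\tau_2,s_1,s_2$ of \cite[Sec.~1]{HSS} are one such choice. In
general these maps are supplied by the comparison theorem for projective
resolutions. Indeed, the minimal bimodule resolution of $A$ begins with
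$K\to A\otimes V\otimes A\to A\otimes A$, and the identity, the inclusion and
$\sigma$ begin a chain map from it to $C_\bullet$. Take a graded chain map in the
other direction which is the identity on $A\otimes A$, and a graded homotopy.
The equality $\tau\sigma=1$ is automatic, because the two displayed
differentials are injective in internal degrees $N$ and $1$, respectively.

\begin{fact}\label{fac:norm}
If $\psi$ is normalized, then $\psi\sigma(1\otimes r\otimes1)=\psi(r)$ for
$r\in R$, and $\psi s_1$ vanishes on $A_n$ for $n<N$. For every $A$-bimodule map
$\varphi:K\to A$, the cochain $\varphi\tau$ is normalized.
\end{fact}
\begin{proof}
A normalized cochain kills all the summands of $\sigma$ except the last. The
other assertions hold because $s_1$ and $\tau$ preserve degrees, while $\psi$
and $K$ vanish in degrees less than $N$.
\end{proof}

\section{PBW-deformations, graded deformations and central extensions}
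\label{sec:def}

\subsection{PBW-deformations and their homogenization}

Let $P\subseteq F^N$ be a subbimodule whose projection to $T_N$ is $R$, and
filter $U=T/\cl{P}$ by the images of the $F^n$. There is a canonical surjection
$p:A\to\gr U$. One calls $U$ a \emph{PBW-deformation} of $A$ if $p$ is
bijective, and a \emph{weak PBW-deformation} if
\begin{equation}\label{eq:weak}
  P\cap F^{N-1}=0\qquad\text{and}\qquad(VP+PV)\cap F^N\subseteq P.
\end{equation}
The first notion implies the second. For if $p$ is injective, the top component
of every element of $\cl{P}$ lies in $I$, whence $\cl{P}\cap F^{N-1}=0$ and
$\cl{P}\cap F^N=P$. Two PBW-deformations are \emph{equivalent} if there is a
filtered isomorphism $g:U\to U'$ with $\gr(g)p=p'$.

The first condition in \eqref{eq:weak} says that $P=\{r-\varphi(r):r\in R\}$,
where $\varphi=\sum_{i<N}\varphi_i$ and the $\varphi_i:R\to T_i$ are bimodule
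maps. We put $\varphi_i=0$ for $i<0$. An element of $VP+PV$ then lies in $F^N$
exactly when it equals $(\varphi\otimes1-1\otimes\varphi)(w)$ for some
$w\in VR\cap RV$. Writing out degree by degree that these elements belong to $P$
gives the identities used in \cite[Def.~2.4]{HSS}.

Let $S=T[t]$. Setting $t=1$ identifies $S_n$ with $F^n$, and multiplication by
$t$ with the inclusion $F^n\subseteq F^{n+1}$. Let $J$ be the ideal of $S$
generated by the copy of $P$ in $S_N$, and put $D=S/J$. Then
\[
  D/tD=A,\qquad D/\cl{t-1}=U,
\]
and the $n$-th step of the filtration of $U$ is the image of $D_n$.

\begin{proposition}\label{prop:regular}
If $\Tor_3^A(k,k)$ is concentrated in degree $N+1$ and \eqref{eq:weak} holds,
then $t$ is regular on $D$.
\end{proposition}
\begin{proof}
The quotient $M=J/tJ$ is a graded $T$-bimodule generated in degree $N$. Setting
$t=0$ gives a surjection of bimodules $\partial:M\to I$ with kernel
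$(J\cap tS)/tJ$. It suffices to prove that $\partial$ is injective, for then
$tx\in J$ implies $tx\in tJ$, and so $x\in J$.

We first note that
\begin{equation}\label{eq:lift}
  VIV+I^2\subseteq\partial(VM\cap MV).
\end{equation}
Indeed, $VIV=\partial(VMV)$. Moreover, if $m,m'\in M$ are the classes of
$x,x'\in J$, then the class of $xx'$ equals both $\partial(m)m'\in VM$ and
$m\partial(m')\in MV$, and $\partial$ maps it to $\partial(m)\partial(m')$.

In degrees $N$ and $N+1$ the kernel of $\partial$ is $P\cap F^{N-1}$ and
$((P+VP+PV)\cap F^N)/P$, respectively. Both vanish by \eqref{eq:weak}. Let
$n>N+1$ and suppose that $\partial$ is injective on $M_{n-1}$. The composite
\[
  V\otimes M_{n-1}\twoheadrightarrow VM_{n-1}
  \xrightarrow{\ \partial\ }T_n=V\otimes T_{n-1}
\]
is $1\otimes\partial$, which is injective because $V$ is flat. Hence $\partial$
is injective on $VM_{n-1}$ and, by symmetry, on $M_{n-1}V$.

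Write an element of $M_n\cap\ker\partial$ as $a-b$, with $a\in VM_{n-1}$ and
$b\in M_{n-1}V$. Then $\partial a=\partial b$ lies in $(VI\cap IV)_n$, which
equals $(VIV+I^2)_n$ by Lemma~\ref{lem:tor}. By \eqref{eq:lift}, there is
$c\in VM_{n-1}\cap M_{n-1}V$ with $\partial a=\partial c=\partial b$. Therefore
$a=c=b$.
\end{proof}

\subsection{Graded deformations and sections}

By an \emph{extension} of $A$ we mean a graded $k[t]$-algebra $B$ on which $t$
is regular, together with an identification $B/tB=A$ of graded $k$-algebras.
Isomorphisms of extensions are required to induce the identity of $A$. A
\emph{graded deformation} $A_t$ is an extension whose underlying graded
$k[t]$-bimodule is $A[t]$, with the obvious identification, and two of them are
\emph{equivalent} if they are isomorphic as extensions. The product of $A_t$ has
the form
\[
  a\times b=ab+\sum_{j\ge1}\psi_j(a,b)t^j\qquad(a,b\in A),
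\]
where $\psi_j$ is a $2$-cochain of degree $-j$. (The unit has degree $0$, so it
is the unit of $A$.) We call $A_t$ \emph{normalized} if all the $\psi_j$ are.
The coefficient of $t^j$ in the associativity law reads
\begin{equation}\label{eq:assoc}
  d\psi_j=-\sq(\psi_1,\dots,\psi_{j-1}),
\end{equation}
where $\sq(\psi_1,\dots,\psi_{j-1})$ sends $(a,b,c)$ to
$\sum_{0<i<j}\bigl(\psi_i(a,\psi_{j-i}(b,c))-\psi_i(\psi_{j-i}(a,b),c)\bigr)$.

For a filtered algebra $U$, put $\Rees(U)=\bigoplus_n(F^nU)t^n\subseteq U[t]$.
Its quotients by $t$ and by $t-1$ are $\gr U$ and $U$. In particular, the Rees
algebra of a PBW-deformation is an extension of $A$ by means of $p$.

\begin{lemma}\label{lem:rees}
Let $B$ be an extension of $A$, and filter $B/\cl{t-1}$ by the images of the
$B_n$. The map $B\to\Rees(B/\cl{t-1})$ which sends $x\in B_n$ to $\bar xt^n$ is
an isomorphism of graded $k[t]$-algebras. Its inverse induces, modulo $t$, an
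isomorphism $\rho:\gr(B/\cl{t-1})\to A$.
\end{lemma}
\begin{proof}
The map is a surjective morphism by construction. If $y\ne0$ has lowest
component $y_l$ and highest component $y_h$, then $(t-1)y$ has the nonzero
components $-y_l$ and $ty_h$, in different degrees. So $\cl{t-1}$ contains no
nonzero homogeneous element, and the map is injective.
\end{proof}

For $B=A_t$, this filtration is given by the images of the
$A_0\oplus\dots\oplus A_n$, and $\rho$ sends the class of $a\in A_n$ to $a$, as
in \cite{HSS}.

A \emph{section} of an extension $B$ is a degree preserving $k$-bimodule map
$\gamma:A\to B$ lifting the identity of $A$. By Fact~\ref{fac:nak}, it extends to
a $k[t]$-linear bijection $A[t]\to B$. Transporting the product, we obtain a
graded deformation isomorphic to $B$. Its cochains, which we call \emph{the
cochains of $\gamma$}, are determined by
\begin{equation}\label{eq:section}
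  \gamma(a)\gamma(b)=\gamma(ab)+\sum_{j\ge1}\gamma(\psi_j(a,b))t^j .
\end{equation}
We call $\gamma$ \emph{normalized} if
$\gamma(v_1\cdots v_n)=\gamma(v_1)\cdots\gamma(v_n)$ for $n<N$ and $v_i\in V$. By
\eqref{eq:section}, this happens exactly when its cochains are normalized.

\begin{lemma}\label{lem:norm}
Every extension of $A$ has a normalized section, which may be chosen freely
among sections in degree $1$. Hence it is isomorphic to a normalized graded
deformation.
\end{lemma}
\begin{proof}
Split $B_n\to A_n$ arbitrarily for $n=1$ and for $n\ge N$. In the other degrees
$A_n=V^{\otimes n}$, and the required formula defines $\gamma$.
\end{proof}

Let $\gamma$ be normalized, and let $q:S\to B$ be the morphism of
$k[t]$-algebras that agrees with $\gamma$ on $V$. It agrees with $\gamma$ in all
degrees less than $N$. Since multiplication in $A$ kills
$R\subseteq A_{N-1}\otimes A_1$, equation \eqref{eq:section} gives
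\begin{equation}\label{eq:relation}
  q(r)=\sum_{j=1}^N\gamma(\psi_j(r))t^j
      =q\Bigl(\sum_{j=1}^N\psi_j(r)t^j\Bigr)\qquad(r\in R).
\end{equation}

\subsection{From graded deformations to filtered algebras}

\begin{proposition}\label{prop:gp}
Let $A_t$ be a normalized graded deformation. Define $\varphi_{N-j}:R\to T_{N-j}$
by $\varphi_{N-j}(r)=\psi_j\sigma(1\otimes r\otimes1)$ for $1\le j\le N$, and let
$P=\{r-\varphi(r):r\in R\}$. Then the corresponding algebra $D$ is an extension
of $A$ isomorphic to $A_t$.
\end{proposition}
\begin{proof}
By Fact~\ref{fac:norm}, $\varphi_{N-j}(r)=\psi_j(r)$. So \eqref{eq:relation},
applied to the inclusion $A\to A_t$, says that $q$ kills the generators of $J$.
The induced morphism $D\to A_t$ is the identity of $A$ modulo $t$, and it is
bijective by Fact~\ref{fac:nak}.
\end{proof}

\subsection{From weak PBW-deformations to graded deformations}

Let $U$ be a weak PBW-deformation. Extend each $\varphi_i$ to an $A$-bimodule
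map $K\to A$ and put $\psi'_j=\varphi_{N-j}\tau$. The recursion of
\cite[Prop.~2.13]{HSS} is
\begin{equation}\label{eq:recursion}
  \psi_1=\psi'_1,\qquad
  \psi_j=\psi'_j-\bigl(d\psi'_j+\sq(\psi_1,\dots,\psi_{j-1})\bigr)s_2
  \quad(j\ge2).
\end{equation}

\begin{proposition}\label{prop:pg}
If $t$ is regular on $D$, then the $\psi_j$ defined by \eqref{eq:recursion} are
the cochains of a normalized section of $D$. Hence they define a normalized
graded deformation isomorphic to $D$.
\end{proposition}
\begin{proof}
Call a section of $D$ \emph{standard} if it is the canonical map
$A_n=T_n\to D_n$ for $n<N$. Standard sections are normalized, and they exist by
Lemma~\ref{lem:norm}. Let $\gamma$ be one, with cochains $\chi_j$. In $D$ the
class of $r\in R$ is $\sum_j\gamma(\varphi_{N-j}(r))t^j$. Comparing with
\eqref{eq:relation} and using Fact~\ref{fac:norm}, we get
\[
  \chi_j\sigma=\varphi_{N-j}\qquad(j\ge1).
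\]
In particular, \eqref{eq:homotopy} and $d\chi_1=0$ show that
$\psi'_1=\chi_1\sigma\tau=\chi_1-d(\chi_1s_1)$ is a cocycle. Thus the second
formula in \eqref{eq:recursion} is also valid for $j=1$.

Suppose that $\chi_i=\psi_i$ for all $i<j$, where $j\ge1$. We shall correct
$\gamma$ so that the same holds for $i=j$. Put $\varepsilon=\chi_j-\psi'_j$ and
$\alpha=\varepsilon s_1$. Since $\tau\sigma=1$, we have $\varepsilon\sigma=0$, so
\eqref{eq:homotopy} gives $\varepsilon=(d\varepsilon)s_2+d\alpha$. By
\eqref{eq:assoc} for $\chi_j$,
\[
  \chi_j-d\alpha=\psi'_j+(d\varepsilon)s_2
  =\psi'_j-\bigl(\sq(\psi_1,\dots,\psi_{j-1})+d\psi'_j\bigr)s_2=\psi_j .
\]
The cochain $\alpha$ has degree $-j$, and by Fact~\ref{fac:norm} it vanishes in
degrees less than $N$. Hence $\gamma'=\gamma-t^j\gamma\alpha$ is again a standard
section. Substituting in \eqref{eq:section} we find, modulo $t^{j+1}$,
\[
  \gamma'(a)\gamma'(b)\equiv\gamma'(ab)+\sum_{0<i<j}\gamma'(\chi_i(a,b))t^i
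  +\gamma'\bigl((\chi_j-d\alpha)(a,b)\bigr)t^j .
\]
So the first $j$ cochains of $\gamma'$ are $\psi_1,\dots,\psi_j$.

Perform this correction for $j=1,2,\dots$ in turn. The $j$-th one does not
change the section on $A_n$ for $n<j$, so the process stabilizes in each degree.
The limit is a standard section whose cochains are the $\psi_j$.
\end{proof}

\section{Main theorems}\label{sec:main}

In this section $\Tor_3^A(k,k)$ is assumed to be concentrated in degree $N+1$.

\begin{theorem}[{\cite[Thm.~3.4]{BG}}]\label{teo:pbw}
Every weak PBW-deformation of $A$ is a PBW-deformation.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:regular}, $D$ is an extension of $A$. By
Lemma~\ref{lem:rees}, $D\to\Rees(U)$ is an isomorphism, and its reduction modulo
$t$ is $p$.
\end{proof}

\begin{remark}
This proof consists of Lemma~\ref{lem:tor}, Proposition~\ref{prop:regular} and
Lemma~\ref{lem:rees}, which use nothing about $k$ except that its modules are
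flat. It is therefore valid over any von Neumann regular ring, the generality of
\cite{BG}.
\end{remark}

\begin{theorem}[{\cite[Thms.~3.1 and 3.3]{HSS}}]\label{teo:main}
Consider either of the following situations.
\begin{itemize}
\item[(a)] $A_t$ is a normalized graded deformation of $A$, and $U=T/\cl{P}$ is
obtained from it as in Proposition~\ref{prop:gp}.
\item[(b)] $U$ is a weak PBW-deformation of $A$, and $A_t$ is $A[t]$ with the
product given by the cochains \eqref{eq:recursion}.
\end{itemize}
In both cases $A_t$ is a normalized graded deformation and $U$ is a
PBW-deformation, so that \eqref{eq:weak} holds. There is an isomorphism of graded
$k[t]$-algebras $\Rees(U)\to A_t$ inducing the identity of $A$, and an
isomorphism of filtered $k$-algebras $g:U\to A_t/\cl{t-1}$ such that
\[
  A\xrightarrow{\ p\ }\gr U\xrightarrow{\ \gr(g)\ }\gr(A_t/\cl{t-1})
  \xrightarrow{\ \rho\ }A
\]
is the identity.
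\end{theorem}
\begin{proof}
By Proposition~\ref{prop:gp} in case (a), and by
Propositions~\ref{prop:regular} and~\ref{prop:pg} in case (b), $A_t$ is a
normalized graded deformation, $D$ is an extension, and there is an isomorphism
of extensions $f:D\to A_t$. By Lemma~\ref{lem:rees}, $D\to\Rees(U)$ is an
isomorphism which reduces to $p$ modulo $t$. So $p$ is bijective, and
$\Rees(U)\simeq D\simeq A_t$ is the first isomorphism required. Let $g$ be the
reduction of $f$ modulo $t-1$; it is a filtered isomorphism because $f$ is a
graded one. The displayed composite is a morphism of $k$-algebras fixing $V$,
hence the identity.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.5]{HSS}}]\label{teo:bij}
Every graded deformation of $A$ is equivalent to a normalized one. The
constructions \textup{(a)} and \textup{(b)} induce mutually inverse bijections
between the equivalence classes of graded deformations of $A$ and those of
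PBW-deformations of $A$. Up to equivalence, they are $A_t\mapsto A_t/\cl{t-1}$
and $U\mapsto\Rees(U)$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:norm} gives the first assertion, and identifies equivalence
classes of graded deformations with isomorphism classes of extensions. A
filtered isomorphism $g:U\to U'$ induces an isomorphism of Rees algebras which
reduces to $\gr(g)$ modulo $t$. Every isomorphism of graded $k[t]$-algebras
between the Rees algebras arises in this way, as one sees by setting $t=1$. Thus
$U\mapsto\Rees(U)$ is well defined and injective on classes. By
Theorem~\ref{teo:main}, it is the map induced by (b), it is surjective, and its
inverse is induced by (a) and is given by $A_t\mapsto A_t/\cl{t-1}$.
\end{proof}

In practice the product can be read off from any convenient section of $D$, as
in the following two cases, both taken from \cite{HSS}. In them $k$ is a field.

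\begin{example}
Let $A=k[x,y]$ and $U=k\cl{x,y}/\cl{xy-yx-y}$. Here $\Tor_3^A(k,k)=0$ and
$VR\cap RV=0$, so \eqref{eq:weak} holds and $t$ is regular on $D$. In $D$ we have
$xy=y(x+t)$, whence $x^my^n=y^n(x+nt)^m$. The section which sends each monomial
$y^nx^m$ to its class in $D$ therefore has cochains
\[
  \psi_j(y^ax^m,y^nx^b)=\binom{m}{j}n^j\,y^{a+n}x^{m+b-j}\qquad(1\le j\le m),
\]
and $\psi_j(y^ax^m,y^nx^b)=0$ for $j>m$.
\end{example}

\begin{example}
Let $A=k[x]/\cl{x^N}$ and $U=k[x]/\cl{x^N-\sum_{i<N}a_ix^i}$. Then
$D=k[x,t]/\cl{h}$ with $h=x^N-\sum_{i<N}a_ix^it^{N-i}$, and $t$ is regular
because $h$ is monic in $x$. As $A$ lives in degrees less than $N$, there is only
one standard section. So, for every choice of $\tau$, $s_1$ and $s_2$, the
recursion \eqref{eq:recursion} makes $x^m\times x^n$ the remainder of $x^{m+n}$
on division by $h$. More than one division step may be needed: if $h=x^3-x^2t$,
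then $x^2\times x^2=x^2t^2$. The formula in \cite[Example~3.7]{HSS} omits the
terms that come from these further steps.
\end{example}

\end{document}
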